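\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Two-Phase Flows with Vanishing Latent Heat]
{Incompressible Two-Phase Flows with Phase Transitions:\\ Well-Posedness for Vanishing Latent Heat}
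\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp interface model for incompressible two-phase flows with phase transitions and equal densities is known to be locally well-posed if the latent heat has no zeros on the initial interface. We show, in every dimension, that it suffices for the zero set of the latent heat to be strictly stable in the sense of constant mean curvature surfaces. This is automatic if the zero set has measure zero, so the latent heat may change sign. Moreover, the initial velocity and temperature need only be Lipschitz continuous, and no compatibility condition is imposed on the stress or on the heat flux. As a consequence, solutions can be continued past a time at which the latent heat acquires zeros, as long as the zero set is strictly stable.
\end{abstract}

\maketitle

\section{Introduction}
Two phases of an incompressible fluid, both of density one, fill a bounded domain $\Omega\subset\R^n$, $n\ge2$, with boundary of class $C^{3-}$. They occupy open sets $\Omega_1(t)$, $\Omega_2(t)$ and are separated by a closed hypersurface $\Gamma(t)=\partial\Omega_1(t)\subset\Omega$. We write $\nu_\Gamma$ for the normal pointing into $\Omega_2$, $V_\Gamma$ for the normal velocity, $L_\Gamma=-\nabla_\Gamma\nu_\Gamma$ for the Weingarten tensor, $H_\Gamma=\operatorname{tr}L_\Gamma$, and $\jump{f}=f_2-f_1$. The velocity $u$, the pressure $\pi$, the absolute temperature $\theta>0$ and the interface are governed by
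\begin{equation}\label{model}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u-\dv\mathbb T=0,\quad \dv u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\kappa(\theta)(\partial_t\theta+u\cdot\nabla\theta)-\dv(d(\theta)\nabla\theta)&=\mathbb T:\nabla u&&\text{in }\Omega\setminus\Gamma(t),\\
u=0,\quad\partial_\nu\theta&=0&&\text{on }\partial\Omega,\\
\jump{u}=0,\quad\jump{\theta}=0,\quad\jump{\mathbb T\nu_\Gamma}+\sigma H_\Gamma\nu_\Gamma&=0&&\text{on }\Gamma(t),\\
\phi(\theta)+\sigma H_\Gamma&=0&&\text{on }\Gamma(t),\\
\jump{d(\theta)\partial_\nu\theta}-l(\theta)(V_\Gamma-u\cdot\nu_\Gamma)&=0&&\text{on }\Gamma(t),\\
(u,\theta,\Gamma)|_{t=0}&=(u_0,\theta_0,\Gamma_0).
\end{aligned}\right.
\end{equation}
Here $\mathbb T=\mu(\theta)(\nabla u+[\nabla u]^{\sf T})-\pi I$, and $\sigma>0$ is constant. The free energies $\psi_i$ of the phases determine the heat capacities $\kappa_i(\theta)=-\theta\psi_i''(\theta)$, the function $\phi=\jump{\psi}$ in the Gibbs--Thomson law, and the \emph{latent heat} $l(\theta)=\theta\phi'(\theta)$ in the Stefan law. Throughout we assume
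\begin{equation}\label{const}
\psi_i\in C^3(0,\infty),\quad\mu_i,d_i\in C^2(0,\infty),\quad\kappa_i,\mu_i,d_i>0,\qquad i=1,2.
\end{equation}

Pr\"uss, Shibata, Shimizu and Simonett \cite[Theorem 6.1]{PSSS} proved that \eqref{model} is locally well-posed under \eqref{const} for $u_0,\theta_0\in W^{2-2/p}_p(\Omega\setminus\Gamma_0)$, $p>n+2$. Their time-weighted version \cite[Corollary 6.2]{PSSS} admits data in $W^s_p$ with $s>1+n/p$. Both results require compatibility conditions for the tangential stress and for the heat flux at $\Gamma_0$ and $\partial\Omega$, and the structural condition
\begin{equation}\label{old}
l(\theta_0)\neq0\quad\text{everywhere on }\Gamma_0.
\end{equation}
The theory has since been extended to stability and convergence of solutions \cite{PSZ2}, and it is presented in the monograph \cite{PS}. For the problem without flow see \cite{PSZ1,PShS}. K\"ohne and Saal \cite{KS} lowered the admissible exponent $p$ for the Stefan problem with constant latent heat and for isothermal two-phase flows. To our knowledge, all results on \eqref{model} assume \eqref{old}; the condition has been avoided only by changing the model, for instance by adding kinetic undercooling \cite{PSZ1}. It is a real restriction: if the heat capacities are distinct constants, then $l$ always has a zero. At such a zero the Stefan law cannot be solved for $V_\Gamma$, and in \cite{PSSS} this is regarded as a cause of ill-posedness.

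Our main result, Theorem \ref{main}, shows that \eqref{old} is not needed. Where the latent heat vanishes, the time derivative of the Gibbs--Thomson law is an elliptic equation for $V_\Gamma$, whose operator is the Jacobi operator of $\Gamma$. We prove existence, uniqueness and continuous dependence whenever this operator is positive on the zero set of $l(\theta_0)$. Nothing is assumed about the order of vanishing or the regularity of that set. In addition, $u_0$ and $\theta_0$ are only required to be Lipschitz continuous, and all compatibility conditions involving the stress or the heat flux are removed. Thus the theorem extends the results of \cite{PSSS} even when \eqref{old} holds.

The linear estimates available to us lose derivatives, and the zero set moves with the solution, so we do not argue by maximal regularity and contraction. We reduce the linearized problem to a Schr\"odinger equation on the interface with potential of size $\sqrt\lambda\,l^2$, and show that the loss is smaller than the time regularity of the coefficients. Several classical devices enter: freezing of coefficients in time as in \cite{KT,AT}, pseudo-parabolic regularization \cite{ST}, the ground state substitution, and the Kato norm of Schr\"odinger theory \cite{AS}.

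Section 2 discusses the new condition. In Section 3 the problem is transformed to a fixed domain, and Section 4 contains the resolvent estimate. The main result is stated in Section 5 and proved in Section 6. Section 7 gives a continuation criterion.

\section{The Stability Condition}
Let $\Gamma$ be of class $C^2$, let $\theta$ be Lipschitz and positive on $\bar\Omega$, and suppose $\phi(\theta)+\sigma H_\Gamma=0$. By elliptic regularity $\Gamma$ is of class $W^3_r$ for all $r<\infty$. Put
$$\mathcal Z=\{x\in\Gamma:\ l(\theta(x))=0\}.$$
Since $\sigma\nabla_\Gamma H_\Gamma=-\phi'(\theta)\nabla_\Gamma\theta$, we have $\nabla_\Gamma H_\Gamma=0$ a.e.\ on $\mathcal Z$. The condition that will replace \eqref{old} is
\begin{equation}\label{S}\tag{S}
\begin{gathered}
Q_\Gamma(\vp):=\int_\Gamma\big(|\nabla_\Gamma\vp|^2-(\operatorname{tr}L_\Gamma^2)\,\vp^2\big)>0\\
\text{for all }0\ne\vp\in H^1(\Gamma)\text{ with }\vp=0\text{ a.e. on }\Gamma\setminus\mathcal Z.
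\end{gathered}
\end{equation}

\begin{proposition}\label{crit}
{\rm(i)} Condition \eqref{S} holds if the surface measure $|\mathcal Z|$ is zero, or smaller than a positive constant depending only on $\Gamma$.

{\rm(ii)} For $n=2$, \eqref{S} holds if and only if $\mathcal Z$ contains no half circle.
\end{proposition}

\begin{proof}
For $\vp$ as in \eqref{S}, the inequalities of H\"older and Sobolev give $\|\vp\|_{L_2}\le C|\mathcal Z|^{1/n}\|\vp\|_{H^1}$, whence (i). If $n=2$, the curvature is constant on each component of the open set $\{\vp\ne0\}\subset\mathcal Z$. If $\mathcal Z$ contains no half circle, each component is a segment or a circular arc of angle less than $\pi$, and Wirtinger's inequality yields $Q_\Gamma(\vp)>0$. On a half circle the first Dirichlet eigenfunction has $Q_\Gamma=0$.
\end{proof}

\begin{example}\label{ex}
Let $\psi_i(s)=a_i+b_is-\kappa_is\ln s$ with constants $\kappa_2>\kappa_1>0$. Then $\phi$ has a nondegenerate maximum at some $\theta_c$, where $l$ changes sign. Near $\theta_c$ we can write $\phi(\theta_c)-\phi=\Upsilon^2$ with a diffeomorphism $\Upsilon$.

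(a) Let $\Gamma_0$ be a slightly oblate ellipsoid of revolution with equator $\{x_n=0\}$, and choose $a_i$ so that $\phi(\theta_c)=\max(-\sigma H_{\Gamma_0})$. Then $\phi(\theta_c)+\sigma H_{\Gamma_0}=(x_ng)^2$ with a small smooth $g>0$. Any positive Lipschitz extension $\theta_0$ of $\Upsilon^{-1}(x_ng)$ satisfies the Gibbs--Thomson law and \eqref{S}, and $l(\theta_0)$ changes sign across the equator.

(b) Let $R=(n-1)\sigma/\phi(\theta_c)>0$. Then $u=0$, $\theta=\theta_c$, a piecewise constant pressure, and a sphere of radius $R$ moving \emph{arbitrarily} in $\Omega$ solve \eqref{model}. Hence \eqref{S} cannot simply be omitted.
\end{example}

\section{Transformation to a Fixed Domain}
Let $\Sigma\subset\Omega$ be a smooth closed hypersurface with normal $\nu$, signed distance $d_\Sigma$ and nearest point projection $\Pi$. Let $\chi$ be a smooth cut-off function, equal to $1$ near $0$, such that $\chi(d_\Sigma)$ has compact support in a tubular neighborhood of $\Sigma$ in $\Omega$. If $h\in C^2(\Sigma)$ and $\|h\|_\infty\|\chi'\|_\infty<1$, the Hanzawa map \cite{Han}
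$$\Xi_h={\rm id}+\xi,\qquad\xi=\chi(d_\Sigma)\,(h\nu)\circ\Pi,$$
is a diffeomorphism of $\bar\Omega$ which takes $\Sigma$ to the graph $\Gamma_h$ of $h$. We then call $\Sigma$ a \emph{reference surface} for $\Gamma_h$. Every closed $C^2$-hypersurface in $\Omega$ has one, see \cite[Section 4]{PSSS}. We write $\|\cdot\|_r$ and $\|\cdot\|_{s,r}$ for the norms of $L_r$ and $W^s_r$ over $\Omega\setminus\Sigma$ or $\Sigma$, $H^s=W^s_2$, and a dot for $\partial_t$.

Put $P=D\Xi_h$. We keep the letters $\theta,\pi$ for $\theta\circ\Xi_h$, $\pi\circ\Xi_h$. For the velocity we use, as in \cite{IW}, the Piola transform $v=(\det P)P^{-1}u\circ\Xi_h$, which is again solenoidal. We collect the unknowns in
$$y=(v,\theta,\xi,D\xi)$$
and set
\begin{gather*}
m=\frac{P^{\sf T}P}{\det P},\qquad k=\frac{\kappa(\theta)}{\theta}\det P,\qquad a=\frac{d(\theta)}{\theta}(\det P)P^{-1}P^{-\sf T},\\
\ell=\phi'(\theta)\det P|_\Sigma,\qquad\cB\vt=\jump{a\nabla\vt\cdot\nu}.
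\end{gather*}
On $\Sigma$ we have $P\nu=\nu$, $\det P=\det(I-hL_\Sigma)$ and $\nu_\Gamma\,d\Gamma=(\det P)P^{-\sf T}\nu\,d\Sigma$. In particular $V_\Gamma\,d\Gamma=(\det P)\dot h\,d\Sigma$ and $u\cdot\nu_\Gamma\,d\Gamma=v\cdot\nu\,d\Sigma$. Multiply the momentum equation and the stress condition by $P^{\sf T}$, and divide the heat equation and the Stefan law by $\theta$. With $H(h)=H_{\Gamma_h}\circ\Xi_h$, problem \eqref{model} becomes
\begin{equation}\label{tr}
\begin{aligned}
m\dot v-\mathsf A:\nabla^2v+\nabla\pi&=f_v,&\quad k\dot\theta-a:\nabla^2\theta&=f_\theta&&\text{in }\Omega\setminus\Sigma,\\
\jump{\mathsf B\nabla v-\pi\nu}&=g_v,&\cB\theta-\ell\dot h&=g_\theta&&\text{on }\Sigma,\\
&&\phi(\theta)+\sigma H(h)&=0&&\text{on }\Sigma,
\end{aligned}
\end{equation}
together with the initial conditions and the linear constraints
\begin{equation}\label{lc}
\dv v=0,\quad\jump{v}=0,\quad v|_{\partial\Omega}=0;\qquad\jump{\theta}=0,\quad\partial_\nu\theta|_{\partial\Omega}=0.
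\end{equation}
Here $\mathsf A:\nabla^2$ and $\mathsf B\nabla$ are the principal parts of the transformed viscous force and viscous stress; like $m,k,a,\ell$ they depend only on $(x,\theta,D\xi)$. By the chain rule the right-hand sides have the form
\begin{equation}\label{str}
\begin{aligned}
f_\theta&=\mathsf b+\mathsf b\,\nabla y+\mathsf b\,\nabla y\,\nabla y+\mathsf b\,\dot\xi\,\nabla y,&g_\theta&=-\phi'(\theta)v\cdot\nu,\\
f_v&=(\text{terms as in }f_\theta)+\mathsf b\,D\dot\xi+\mathsf b\,\nabla^3\xi,&\quad g_v&=\phi(\theta)\nu+\mathsf b\,\nabla^2\xi.
\end{aligned}
\end{equation}
Each $\mathsf b$ stands for a tensor which, in each phase, is a function of $(x,y)$. By \eqref{const}, the coefficients in the first line of \eqref{tr} are $C^1$ in $(x,y)$ and those in the second line are $C^2$.

The curvature has the form $H(h)=\mathsf a(x,h,\nabla h):\nabla^2h+\mathsf a_0(x,h,\nabla h)$ with smooth coefficients and $\mathsf a>0$. Suppose that $\phi(\theta_i)+\sigma H(h_i)=g$ for $i=1,2$, with Lipschitz functions $\theta_i$ and $g$, and put $Y=y_1-y_2$. Elliptic regularity for the equations and for their difference gives, for $1<r<\infty$,
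\begin{equation}\label{ell}
\begin{aligned}
\|h_i\|_{3,r}&\le C(1+\|\nabla\theta_i\|_\infty+\|g\|_{1,\infty}),\\
\|h_1-h_2\|_{3,r}&\le C\big\||\nabla Y|+(1+|\nabla\theta_2|+|\nabla^3h_2|)|Y|\big\|_{L_r(\Sigma)},
\end{aligned}
\end{equation}
with $C$ locally uniform with respect to $(\theta_i,h_i)\in C(\bar\Omega)\times C^2(\Sigma)$.

The time derivative of the last equation in \eqref{tr} is
\begin{equation}\label{dGT}
J\dot h=\ell\dot\theta,\qquad J:=-\sigma(\det P)H'(h).
\end{equation}
As $-(\det P)H(h)$ is the first variation of area, $J$ is symmetric: $J=-\dv_\Sigma(A\nabla\,\cdot\,)+A_0$, where $A>0$ depends smoothly on $(x,h,\nabla h)$ and $A_0$ on $(x,h,\nabla h,\nabla^2h)$.

\begin{lemma}\label{jac}
Let $(\theta_*,h_*)$ represent a pair as in Section 2. Then \eqref{S} holds if and only if $J+K_0\ell^2$ is positive definite for some $K_0>0$. In that case there are $c,\delta>0$ and $0<\vp_*\in C^2(\Sigma)$ such that
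\begin{equation}\label{coer}
(J+K_0\ell^2)\vp_*\ge c,\qquad\langle J\vp,\vp\rangle+K_0\|\ell\vp\|_2^2\ge c\|\vp\|_{1,2}^2\quad(\vp\in H^1(\Sigma))
\end{equation}
for all $(\theta,h)$ in $\cU:=\{\|\theta-\theta_*\|_{C^{1/2}(\bar\Omega)}+\|h-h_*\|_{C^2(\Sigma)}<\delta\}$.
\end{lemma}

\begin{proof}
Identify functions on $\Sigma$ and $\Gamma=\Gamma_{h_*}$, and put $\tilde\vp=(\nu\cdot\nu_\Gamma)\vp$. Splitting the variation $\vp\nu$ into normal and tangential parts gives
$$H'(h_*)\vp=(\Delta_\Gamma+\operatorname{tr}L_\Gamma^2)\tilde\vp+\vp\,\nu\cdot\nabla_\Gamma H_\Gamma.$$
Hence $\langle J\vp,\vp\rangle=\sigma Q_\Gamma(\tilde\vp)$ whenever $\ell\vp=0$, which proves the ``if'' part. Conversely, suppose $\|\vp_j\|_2=1$ and $\langle J\vp_j,\vp_j\rangle+j\|\ell\vp_j\|_2^2\le0$ for all $j$. A subsequence converges weakly in $H^1$ and strongly in $L_2$ to some $\vp\ne0$ with $\ell\vp=0$ and $\langle J\vp,\vp\rangle\le0$, so \eqref{S} fails.

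On each component of $\Sigma$ let $\vp_*$ be a positive first eigenfunction of $J+K_0\ell^2$ at $(\theta_*,h_*)$. It is $C^2$ by Schauder theory. With G\aa rding's inequality this gives \eqref{coer} at $(\theta_*,h_*)$, and both inequalities persist under small perturbations in $C\times C^2$.
\end{proof}

\section{The Linear Problem}
Fix $(\theta_*,h_*)$ satisfying \eqref{S} and $q<\infty$ with $\iota:=n/q<1/24$. Let $X_v$ and $X_\theta$ be the subspaces of $W^2_q(\Omega\setminus\Sigma)$ defined by \eqref{lc}. Pressures are normalized to have mean zero. We freeze the coefficients at some $(\theta,h)\in\cU$ with $\theta$ Lipschitz, and put
$$\omega=|\lambda|^{1/2},\qquad\Lambda=1+\|\nabla\theta\|_\infty.$$
Consider first the Stokes problem for $w\in X_v$ and the transmission problem for $\vt\in X_\theta$,
\begin{align}
\lambda m(w-b)-\mathsf A:\nabla^2w+\nabla\pi&=f,&\jump{\mathsf B\nabla w-\pi\nu}&=g,\label{St}\\
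\lambda k(\vt-b)-a:\nabla^2\vt&=f,&\cB\vt&=g.\label{Tr}
\end{align}
The Lipschitz function $b$ represents an initial value. In \eqref{St} it is assumed to be solenoidal and to vanish on $\partial\Omega$.

We use the following known facts. Let $1<r<\infty$ and $b=0$. There is a sector $\cC=\{|\arg\lambda|\le\alpha_0\}$, $\pi/2<\alpha_0<\pi$, such that for large $\lambda\in\cC$ problem \eqref{Tr} with the piecewise Lipschitz coefficients belonging to $(\theta_*,h_*)$ is uniquely solvable in $W^2_r$, and
\begin{equation}\label{known}
\omega^2\|\vt\|_r+\|\vt\|_{2,r}\le C\big(\|f\|_r+\|g\|_{1-1/r,r}+\omega^{1-1/r}\|g\|_r\big);
\end{equation}
see \cite[Section 6.5]{PS}. The same holds, with $\|\nabla\pi\|_r$ added on the left, for the two-phase Stokes resolvent problem with prescribed jump $g$ of the stress across a $C^2$-interface, piecewise Lipschitz viscosity and no-slip boundary; see Maryani and Saito \cite{MS}. (For equal densities their hypothesis on the weak transmission problem is the solvability of the weak Neumann problem in $\Omega$, which holds here.) At $(\theta_*,h_*)$, problem \eqref{St} is the pull-back of the latter problem up to terms of lower order, so it satisfies \eqref{known} as well.

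If $g$ is the trace of a bulk function, its norm in \eqref{known} is bounded by the bulk norm $C(\|g\|_{1,r}+\omega\|g\|_r)$. Passing from $(\theta_*,h_*)$ to $(\theta,h)$ is therefore a perturbation of relative size $C(\delta+\Lambda/\omega)$. After decreasing $\delta$, both estimates hold for $r=q$ uniformly in the range
\begin{equation}\label{range}
(\theta,h)\in\cU,\qquad\lambda\in\cC,\qquad\omega\ge\omega_0,\qquad\Lambda\le\omega^{2/5}.
\end{equation}
All constants in this section are uniform in this range, and $\omega_0$ will be increased finitely many times.

For small $t>0$ there are approximations $S_tb\in X_v$, respectively $S_tb\in X_\theta$, with
\begin{equation}\label{sm}
t^{-1/2}\|S_tb-b\|_\infty+\|S_tb\|_{1,\infty}+t^{1/2}\|S_tb\|_{2,\infty}\le C\|b\|_{1,\infty}.
\end{equation}
In the vector case, extend $b$ by zero, move its support a distance of order $\sqrt t$ into $\Omega$ by a Piola transform, and mollify at that scale. In the scalar case, mollify a Lipschitz extension and remove the normal derivative in a boundary layer of width $\sqrt t$. Subtracting $S_{1/|\lambda|}b$ and using the Gagliardo--Nirenberg inequality, we obtain for general $b$
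\begin{equation}\label{basic}
\|\lambda(w-b)\|_q+\|w\|_{2,q}\le CD,\qquad\omega^{-\iota}\|\lambda(\vt-b)\|_\infty+\|\vt\|_{2,q}\le CD,
\end{equation}
where
$$D=\|f\|_q+\|g\|_{1-1/q,q}+\omega\|g\|_q+\omega\|b\|_{1,\infty}.$$

The problem in which the degeneracy appears is
\begin{equation}\label{lin}
\lambda k(\vt-b)-a:\nabla^2\vt=f,\qquad\cB\vt-\ell V=g,\qquad JV-\lambda\ell(\vt-b)=e.
\end{equation}
For functions on $\Sigma$ we introduce the Kato norm
$$|e|_K=\big\|(1-\Delta_\Sigma)^{-1}|e|\big\|_\infty\le C\|e\|_q.$$

\begin{theorem}\label{res}
In the range \eqref{range}, problem \eqref{lin} has a unique solution $(\vt,V)\in X_\theta\times W^2_q(\Sigma)$ for all data with $D+\|e\|_q<\infty$, and
\begin{gather*}
\|V\|_\infty+\omega^{-1/2}|\lambda(\vt-b)|_K+\omega^{-5/6-\iota}\big(\|\lambda(\vt-b)\|_\infty+\|\vt\|_{2,q}\big)\le CE,\\
E:=\omega^{-1/2+\iota}D+|e|_K+\omega^{-1/4}\|e\|_q.
\end{gather*}
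\end{theorem}

We need two lemmas. Let $\cN\vp$ be the solution of \eqref{Tr} with $f=0$, $b=0$, $g=-\vp$. On $\Sigma$ put $\alpha_i=a_i\nu\cdot\nu$, $s_i=(k_i/\alpha_i)^{1/2}$ and $c_\Sigma=(\alpha_1s_1+\alpha_2s_2)^{-1}$, where $i$ refers to the phase.

\begin{lemma}\label{ntd}
The remainder $\cR\vp=\lambda\cN\vp|_\Sigma-c_\Sigma\sqrt\lambda\,\vp$ satisfies
$$\|\cR\vp\|_\infty\le C\omega^\iota R,\qquad R:=\|\nabla\vp\|_\infty+\Lambda\|\vp\|_\infty.$$
\end{lemma}

\begin{proof}
Let $\tilde\vp$ and $\tilde s_i$ be mollifications of $c_\Sigma\vp$ and $s_i$ at scale $1/\omega$. Then
$$\omega\|\tilde\vp-c_\Sigma\vp\|_\infty+\|\nabla\tilde\vp\|_\infty+\omega^{-1}\|\nabla^2\tilde\vp\|_\infty\le CR,$$
and the same holds for $\tilde s_i$ with $\Lambda$ in place of $R$. Extend these functions constantly along normals, and define $\Psi\in X_\theta$ in phase $i$ by
$$\Psi=\lambda^{-1/2}\chi(d_\Sigma)\,\tilde\vp\,\exp(-\sqrt\lambda\,\tilde s_i|d_\Sigma|).$$
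Since $\operatorname{Re}\sqrt\lambda\ge c\omega$ and $\Lambda\le\omega$, all derivatives of $\Psi$ of order at most two in tubular coordinates are $O(R)$, except for the second normal derivative, which is $\lambda\tilde s_i^2\Psi+O(R)$. Moreover
$$|k-(a\nabla d_\Sigma\cdot\nabla d_\Sigma)\tilde s_i^2|\le C\Lambda(|d_\Sigma|+1/\omega),\qquad|\lambda\Psi|\le C\omega\|\vp\|_\infty e^{-c\omega|d_\Sigma|}.$$
Hence $|\lambda k\Psi-a:\nabla^2\Psi|\le CR$. On $\Sigma$,
$$\cB\Psi+\vp=\vp-(\alpha_1\tilde s_1+\alpha_2\tilde s_2)\tilde\vp+\lambda^{-1/2}\jump{a\nu}\cdot\nabla\tilde\vp$$
is bounded by $CR/\omega$ and has Lipschitz constant at most $CR$. So \eqref{basic} gives $\|\lambda(\cN\vp-\Psi)\|_\infty\le C\omega^\iota R$. Finally $|\lambda\Psi-c_\Sigma\sqrt\lambda\,\vp|\le CR$ on $\Sigma$.
\end{proof}

\begin{lemma}\label{schr}
For $\gamma\in L_\infty(\Sigma)$ and $e\in L_q(\Sigma)$ the equation
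\begin{equation}\label{sch}
(J+c_\Sigma\sqrt\lambda\,\ell^2)V=\ell\gamma+e
\end{equation}
has a unique solution $V\in W^2_q(\Sigma)$. With $E_0=\omega^{-1/2}\|\gamma\|_\infty+|e|_K+\omega^{-1/4}\|e\|_q$,
$$\|V\|_\infty+\omega^{1/2}|\ell V|_K+\omega^{1/6}\|\ell V\|_\infty+\omega^{-5/12-\iota}\|\nabla V\|_\infty\le CE_0.$$
\end{lemma}

\begin{proof}
The operator has Fredholm index zero, so it is enough to prove the estimate. Write $V=\vp_*W$ and
$$L=-\dv_\Sigma(\vp_*^2A\nabla\,\cdot\,)+\vp_*\big((J+K_0\ell^2)\vp_*\big).$$
Then $LW+(c_\Sigma\sqrt\lambda-K_0)\ell^2\vp_*^2W=\vp_*(\ell\gamma+e)$. By \eqref{coer} the potential of $L$ lies between two positive constants. The two-sided Gaussian bounds for uniformly elliptic operators on a compact manifold \cite{SC}, integrated in time, show that the Green function of $L$ is comparable to that of $1-\Delta_\Sigma$. The function $U=|W|^2$ satisfies $LU\le2\operatorname{Re}(\bar WLW)$, and Young's inequality gives
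\begin{equation}\label{sub}
LU+c\,\omega\ell^2U\le C\big(\omega^{-1}|\gamma|^2+|e||W|\big).
\end{equation}
Applying $L^{-1}$ we find $\|U\|_\infty+\omega|\ell^2U|_K\le C(E_0^2+E_0\|U\|_\infty^{1/2})$, and so
$$\|U\|_\infty+\omega|\ell^2U|_K\le CE_0^2.$$
With the Cauchy--Schwarz inequality this bounds the first two terms.

Next let $B\subset\Sigma$ be the ball of radius $r=\omega^{-1/3}$ about a point $x_0$. The right-hand side of \eqref{sub} has $L_q$-norm at most $C\omega^{1/4}E_0^2$. The local maximum principle for subsolutions \cite[Theorem 9.20]{GT} gives
$$U(x_0)\le Cr^{1-n}\int_BU+Cr^{2-\iota}\omega^{1/4}E_0^2.$$
On $B$ we have $\ell(x_0)^2\le2\ell^2+Cr$, as $\ell$ is bounded in $C^{1/2}$, and the Green function with pole $x_0$ is at least $cr^{3-n}$. Therefore
$$\ell(x_0)^2U(x_0)\le C\big(r^{-2}\omega^{-1}+r+r^{2-\iota}\omega^{1/4}\big)E_0^2\le C\omega^{-1/3}E_0^2,$$
which bounds the third term. Now \eqref{sch} yields $\|V\|_{2,q}\le C(\|JV\|_q+\|V\|_q)\le C\omega^{5/6}E_0$. The last term is estimated by $\|\nabla V\|_\infty\le C\|V\|_\infty^{1-s}\|V\|_{2,q}^s$ with $s=1/(2-\iota)$.
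\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
Let $\vt^0$ solve \eqref{Tr}. Then \eqref{lin} is equivalent to $\vt=\vt^0-\cN(\ell V)$ together with \eqref{sch}, where
$$\gamma=\lambda(\vt^0-b)-\cR(\ell V).$$
The two lemmas and $\Lambda\le\omega^{5/12}$ give $\|\cR(\ell V)\|_\infty\le C\omega^{5/12+2\iota}E_0$. Since $5/12+2\iota<1/2$, the equation for $\gamma$ is uniquely solvable by a Neumann series, and $E_0\le CE$ by \eqref{basic}. This bounds $V$. The Kato norm is bounded by means of the identity $\lambda(\vt-b)=\gamma-c_\Sigma\sqrt\lambda\,\ell V$ on $\Sigma$. For the remaining terms apply \eqref{basic} with $g+\ell V$ in place of $g$, and note that $D+\omega\|\ell V\|_\infty+\|\ell V\|_{1,\infty}\le C\omega^{5/6}E$.
\end{proof}

\section{Local Well-Posedness}
By a \emph{strong solution} on $[0,T]$ we mean a solution of \eqref{tr}, \eqref{lc}, in the almost everywhere sense, with $\theta>0$, $\pi(t)\in H^1(\Omega\setminus\Sigma)$ and the following properties:
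\begin{itemize}
\item[(a)] $h\in C([0,T];C^2(\Sigma))\cap H^1(0,T;H^1(\Sigma))$;
\item[(b)] $y\in C^\beta([0,T];C(\bar\Omega))$ and $\|\nabla y(t)\|_\infty\le Ct^{\beta-1/2}$ for some $\beta\in(\frac3{10},\frac12]$;
\item[(c)] $(1+d_\Sigma^2/t)^{-1/5}(|\dot y|+|\nabla^2y|)\in L_2((0,T)\times(\Omega\setminus\Sigma))$.
\end{itemize}
An \emph{$L_p$-solution} on an interval $I$, in the sense of \cite{PSSS}, is a solution with
\begin{gather*}
u\circ\Xi_h,\ \theta\in W^1_p(I;L_p)\cap L_p(I;W^2_p),\qquad\nabla\pi\in L_p(I;L_p),\\
h\in W_p^{3/2-1/2p}(I;L_p)\cap W_p^{1-1/2p}(I;W^2_p)\cap L_p(I;W_p^{4-1/p});
\end{gather*}
the regularity of $\jump{\pi}$ required there then follows from the stress condition. For such a solution $h\in W^1_p(I;W^1_p)$, hence $y\in W^1_p(I;L_p)\cap L_p(I;W^2_p)$. By the parabolic embedding theorem, every $L_p$-solution with $p>n+2$ is a strong solution, with $\beta=1/2$.

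\begin{theorem}\label{main}
Let $n\ge2$, $p>n+2$, $\sigma>0$, and let \eqref{const} hold. Suppose the data satisfy the {\bf regularity conditions}
$$u_0\in W^1_\infty(\Omega)^n,\qquad\theta_0\in W^1_\infty(\Omega),\qquad\Gamma_0\in C^2,$$
the {\bf compatibility conditions}
$$\dv u_0=0\ \text{ in }\Omega,\qquad u_0=0\ \text{ on }\partial\Omega,\qquad\phi(\theta_0)+\sigma H_{\Gamma_0}=0\ \text{ on }\Gamma_0,$$
and the {\bf well-posedness condition}
$$\theta_0>0\ \text{ on }\bar\Omega,\qquad(\theta_0,\Gamma_0)\text{ satisfies \eqref{S}}.$$
Let $\Sigma$ be any reference surface for $\Gamma_0$. Then the following holds.
\begin{itemize}
\item[(i)] For some $T>0$, problem \eqref{model} has exactly one strong solution on $[0,T]$.
\item[(ii)] It is an $L_p$-solution on $[t_0,T]$ for each $t_0\in(0,T)$, and at each time it satisfies the conditions imposed on the data.
\item[(iii)] Given $M$, one can choose the same $T$ for all data which satisfy the regularity and compatibility conditions, have Lipschitz norm at most $M$, and whose temperature and height function are sufficiently close to the given ones in $C(\bar\Omega)\times C^2(\Sigma)$. On this set the map $(v_0,\theta_0,h_0)\mapsto(v,\theta,h)$ is continuous from $\mathcal X=C(\bar\Omega)^{n+1}\times C^2(\Sigma)$ to $C([0,T];\mathcal X)$.
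\end{itemize}
\end{theorem}

The data of \cite[Theorem 6.1]{PSSS} satisfy these hypotheses with $\mathcal Z=\emptyset$. For them, by uniqueness, our solution is the $L_p$-solution found there. We make no claim about data violating \eqref{S} beyond Example \ref{ex}(b).

\section{Proof of the Main Result}
Let $(\theta_*,h_*)$ represent the given data, and let $\cU$ and $\delta$ be as in Section 4. We treat at once all data $(v_0,\theta_0,h_0)$ described in (iii). By interpolation we may assume $\|\theta_0-\theta_*\|_{C^{1/2}}+\|h_0-h_*\|_{C^2}\le\delta/2$.

We fix a small number $\ve>0$ and take $q\ge p$ with $\iota=n/q\le\ve/2$. An exponent written $\alpha+$ or $\alpha-$ means $\alpha\pm c\,\ve$ with a numerical constant $c$. The number $\ve$ is chosen so small that the finitely many strict inequalities between fractions used below survive these corrections. In Steps 1--4, constants may depend on $M$ and $(\theta_*,h_*)$, but not on $T\le1$ or on the parameter $\eta$.

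\medskip\noindent
{\bf Step 1. Regularization.} For $0<\eta<T$ we consider, for times $t\ge\eta$, the system
\begin{equation}\label{reg}
\begin{aligned}
m\dot v-\mathsf A:\nabla^2w+\nabla\pi&=\bar f_v,&\jump{\mathsf B\nabla w-\pi\nu}&=g_v,&\quad w&=v+\eta\dot v,\\
k\dot\theta-a:\nabla^2\vt&=\bar f_\theta,&\cB\vt-\ell\dot h&=g_\theta,&\vt&=\theta+\eta\dot\theta,\\
J\dot h&=\ell\dot\theta,&\eta\,\partial_t\bar V+\bar V&=\dot h,
\end{aligned}
\end{equation}
with $(v,\theta,h,\bar V)(\eta)=(S_\eta v_0,S_\eta\theta_0,h_0,0)$. Coefficients and right-hand sides are evaluated at $y$, and $\bar f_v,\bar f_\theta$ are obtained from \eqref{str} by replacing $\dot h$ with $\bar V$.

For a given state $(v,\theta,h,\bar V)$, the equations for $(w,\pi)$ and $(\vt,\dot h)$ are \eqref{St} and \eqref{lin} with $\lambda=1/\eta$ and $b=v$, $b=\theta$, respectively. For small $T$ they are uniquely solvable as long as
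\begin{equation}\label{open}
(\theta,h)\in\cU,\qquad1+\|\nabla\theta\|_\infty<t^{-1/5}.
\end{equation}
If $h\in W^3_q$, elliptic regularity for $J\dot h=\ell\dot\theta$ gives $\dot h\in W^3_q$. So \eqref{reg} is an ordinary differential equation in $X_v\times X_\theta\times W^3_q(\Sigma)\times W^2_q(\Sigma)$, whose right-hand side is bounded and Lipschitz on bounded subsets of \eqref{open}. It has a maximal $C^1$-solution in this open set, along which
\begin{equation}\label{cons}
\phi(\theta)+\sigma H(h)=\phi(S_\eta\theta_0)-\phi(\theta_0).
\end{equation}
We claim that for small $T$ the solution exists on $[\eta,T]$ and satisfies
\begin{equation}\label{boot}
\begin{gathered}
\|\dot v\|_q+\|w\|_{2,q}+\|\dot\theta\|_\infty+\|\vt\|_{2,q}\le t^{-2/3-\ve},\qquad|\dot\theta|_K\le t^{-1/2-\ve},\\
\|\dot h\|_\infty\le t^{-1/4-\ve},\qquad\|\partial_t^{1/2}\bar V\|_\infty\le t^{-3/4-\ve}.
\end{gathered}
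\end{equation}
Here $\partial_t^{1/2}$ is the Riemann--Liouville derivative with origin $\eta$. All left-hand sides are continuous in $t$.

\medskip\noindent
{\bf Step 2. Consequences of \eqref{boot}.} Assume \eqref{boot} on $[\eta,t]$. The functions $v,\theta,\bar V$ are exponential averages of $w,\vt,\dot h$; for instance
$$\theta(t)=e^{-(t-\eta)/\eta}S_\eta\theta_0+\frac1\eta\int_\eta^te^{-(t-s)/\eta}\vt(s)\,ds.$$
Such averages preserve bounds by negative powers of $t$, up to a constant. With \eqref{sm} we get $\|(v,\theta)\|_{2,q}\le Ct^{-2/3-}$. Integration in time, together with $\eta\le t$, shows that $(v,\theta)$ and $(w,\vt)$ differ from $(S_tv_0,S_t\theta_0)$ by $O(t^{1/3-})$ in $L_q$. To these differences we apply
\begin{equation}\label{GN}
\|Y\|_\infty\le C\|Y\|_q^{1-\iota/2}\|Y\|_{2,q}^{\iota/2},\qquad\|\nabla Y\|_\infty\le C\|Y\|_q^{(1-\iota)/2}\|Y\|_{2,q}^{(1+\iota)/2}.
\end{equation}
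We then bound $h$ in $W^3_q$ by \eqref{cons} and \eqref{ell}, $\dot h$ in $W^2_q$ by the equation $J\dot h=\ell\dot\theta$, and $\nabla\dot h$ by interpolation between $L_\infty$ and $W^2_q$. The result is
\begin{equation}\label{size}
\begin{aligned}
\|\dot y\|_q+\|y\|_{2,q}+\|\dot\theta\|_\infty+\|(\dot h,\bar V)\|_{2,q}&\le Ct^{-2/3-},\\
\|y-y_0\|_\infty+\|h-h_0\|_{C^2}&\le Ct^{1/3-},\\
\|(y,w,\vt)\|_{1,\infty}+\|h\|_{3,q}&\le Ct^{-1/6-},\\
\|(\dot h,\bar V)\|_\infty\le Ct^{-1/4-},\qquad\|(\dot h,\bar V)\|_{1,\infty}&\le Ct^{-11/24-}.
\end{aligned}
\end{equation}
For the $C^2$-norm we interpolated between $W^2_q$ and $W^3_q$. In particular $\|\theta-\theta_0\|_{C^{1/2}}\le Ct^{1/12-}$. So for small $T$ the solution is bounded and stays away from the boundary of the set \eqref{open}.

Now let $\max(\eta,t/2)\le s\le t$ and $\tau=(t-s)/t$. Then
\begin{equation}\label{hoel}
\begin{aligned}
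\|y(t)-y(s)\|_\infty+\|h(t)-h(s)\|_{2,q}&\le Ct^{1/3-}\tau^{1-},\\
\|h(t)-h(s)\|_{1,\infty}&\le Ct^{13/24-}\tau,\\
\|y(t)-y(s)\|_{1,\infty}+\|h(t)-h(s)\|_{3,q}&\le Ct^{-1/6-}\tau^{1/2-},\\
\|\bar V(t)-\bar V(s)\|_\infty&\le Ct^{-1/4-}\tau^{1/2},\\
\|\bar V(t)-\bar V(s)\|_{1,\infty}&\le Ct^{-11/24-}\tau^{1/4-}.
\end{aligned}
\end{equation}
The first three lines follow from \eqref{size}, \eqref{GN} and \eqref{ell}. The fourth follows by writing $\bar V$ as the half-integral of $\partial_t^{1/2}\bar V$, and the fifth by interpolation with the bound in $W^2_q$.

\medskip\noindent
{\bf Step 3. Improving \eqref{boot}.} Keep $t$ fixed, and indicate by a subscript the time at which a coefficient is evaluated. For $s\in[\eta,t]$,
\begin{equation}\label{frozen}
k_t\dot\theta-a_t:\nabla^2\vt=F,\qquad\cB_t\vt-\ell_t\dot h=G,\qquad J_t\dot h-\ell_t\dot\theta=e,
\end{equation}
where, all unknowns being taken at time $s$,
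\begin{align*}
F(s)&=\bar f_\theta+(k_t-k_s)\dot\theta-(a_t-a_s):\nabla^2\vt,\\
G(s)&=g_\theta+(\cB_t-\cB_s)\vt-(\ell_t-\ell_s)\dot h,\\
e(s)&=(J_t-J_s)\dot h-(\ell_t-\ell_s)\dot\theta.
\end{align*}
Say that a function $\Phi$ on $[\eta,t]$ has \emph{type} $(\alpha,\alpha')$ in a norm $|\cdot|$ if
$$|\Phi(s)|\le Ct^{-\alpha}(t/s)^{3/4}\ \text{ for all }s,\qquad|\Phi(s)-\Phi(t)|\le Ct^{-\alpha}\tau^{\alpha'}\ \text{ for }s\ge t/2.$$
Regard $b=S_\eta\theta_0$ as a constant function of $s$. The table gives the types of the data, and the power $|\lambda|^\gamma$ with which each norm enters the quantity $E$ of Theorem \ref{res}.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
\text{norm}&\alpha&\alpha'&\gamma\\\hline
\|F\|_q,\ \|G\|_{1-1/q,q}&\frac5{12}+&\frac12-&-\frac14+\frac\iota2\\
\|G\|_q,\ \|b\|_{1,\infty}&0&1-&\frac14+\frac\iota2\\
|e|_K&\frac16+&1-&0\\
\|e\|_q&\frac13+&1-&-\frac18
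\end{array}
$$
The entries follow from \eqref{boot}, \eqref{size} and \eqref{hoel}. In $F$ the largest term is $\bar V\nabla y=O(t^{-1/4-1/6-})$, and all others are $O(t^{-1/3-})$. In $W^{1-1/q}_q$, the three terms of $G$ are of order $t^{-1/6-}$, $t^{-1/3-}$ and $t^{-5/12-}$; here the second is estimated as the trace of a function in $W^1_q(\Omega\setminus\Sigma)$. In $L_q(\Sigma)$ they are of order $1$, $t^{1/6-}$ and $t^{1/12-}$. Finally,
$$\|(J_t-J_s)\dot h\|_q\le C\big(\|h(t)-h(s)\|_{1,\infty}\|\dot h\|_{2,q}+\|h(t)-h(s)\|_{2,q}\|\dot h\|_{1,\infty}\big)$$
has type $(\frac18+,1-)$, while $(\ell_t-\ell_s)\dot\theta$ is of order $t^{1/3-1/2-}$ in the Kato norm and $t^{1/3-2/3-}$ in $L_q$. Terms containing a difference of coefficients vanish at $s=t$, so they need no time regularity of the other factor. Note that in each row
\begin{equation}\label{count}
\alpha+\gamma\le\tfrac14+\tfrac\iota2,\qquad\alpha'>\gamma+\tfrac12>0.
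\end{equation}

Suppose $t>\eta$. Continue $\Phi=(F,G,e,b)$ constantly for $s>t$. Together with $\vt=\theta+\eta\dot\theta$, \eqref{frozen} is a linear autonomous ordinary differential equation in $X_\theta$, which we solve by the Laplace transform with time origin $\eta$. Put $\lambda_\eta=(\lambda^{-1}+\eta)^{-1}$. The transform of $\dot\theta$ is $\lambda_\eta(\hat\vt-b/\lambda)$. So the transformed system is \eqref{lin}, with parameter $\lambda_\eta$ and data $\hat\Phi$. For $\lambda\in\cC$ we have
$$\lambda_\eta\in\cC,\qquad(|\lambda|^{-1}+\eta)^{-1}\le|\lambda_\eta|\le C(|\lambda|^{-1}+\eta)^{-1},\qquad\Big|\frac{\sqrt\lambda}{1+\eta\lambda}\Big|\le C|\lambda_\eta|^{1/2}.$$
If $|\lambda|\ge1/(t-\eta)$, then $|\lambda_\eta|\ge1/t$, and Theorem \ref{res} applies by \eqref{open}. Let $O$ be one of the quantities
$$\dot h\in L_\infty,\qquad\dot\theta|_\Sigma\text{ with the Kato norm},\qquad(\dot\theta,\vt)\in L_\infty\times W^2_q,\qquad\partial_t^{1/2}\bar V\in L_\infty,$$
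and let accordingly $\varsigma=0$, $\frac14$, $\frac5{12}+\frac\iota2$, $\frac12$. Then $\hat O=\cS(\lambda)\hat\Phi$ with a holomorphic family $\cS$ satisfying
$$\|\cS(\lambda)\Phi\|\le C\sum_j|\lambda_\eta|^{\varsigma+\gamma_j}|\Phi|_j,$$
where $j$ runs through the norms in the table. For fixed $\eta$ we have $\cS(\lambda)=\cS(\infty)+O(|\lambda|^{-1/2})$. Inverting the transform gives
$$O(t)=\cK_1(t-\eta)\Phi(t)+\int_\eta^t\cK_0(t-s)\big(\Phi(s)-\Phi(t)\big)\,ds,$$
where $\cK_i(r)=\frac1{2\pi{\rm i}}\int e^{\lambda r}\lambda^{-i}\cS(\lambda)\,d\lambda$, $i=0,1$, and the contour is the boundary of $\cC\cap\{|\lambda|\ge1/r\}$. On this contour $1\le(r+\eta)|\lambda_\eta|\le Cr|\lambda|$, hence
$$\|\cK_i(r)\Phi\|\le Cr^{i-1}\sum_j(r+\eta)^{-\varsigma-\gamma_j}|\Phi|_j.$$
In the integral we use $r+\eta\ge r$ if $\varsigma+\gamma_j\ge0$, and $r+\eta\le t$ otherwise. Since $\varsigma\le\frac12$, \eqref{count} shows that the integral converges at $s=t$ and that
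\begin{equation}\label{impr}
\|O(t)\|\le C\sum_jt^{-\varsigma-\gamma_j-\alpha_j}\le Ct^{-\varsigma-1/4-\iota/2}.
\end{equation}

The frozen Stokes system has the data
$$\bar f_v+(m_t-m_s)\dot v-(\mathsf A_t-\mathsf A_s):\nabla^2w,\qquad g_v+\jump{(\mathsf B_t-\mathsf B_s)\nabla w},\qquad S_\eta v_0.$$
The first has type $(\frac{11}{24}+,\frac14-)$ in $L_q$, the worst term being $\nabla\bar V$. The second has type $(\frac13+,\frac12-)$ in $W_q^{1-1/q}$ and type $(0,1-)$ in $L_q(\Sigma)$. In \eqref{basic} these three norms carry the powers $\gamma=0,0,\frac12$, and $\|b\|_{1,\infty}$ carries $\gamma=\frac12$. The same formula, with $\varsigma=0$, therefore gives
\begin{equation}\label{imprv}
\|\dot v(t)\|_q+\|w(t)\|_{2,q}\le Ct^{-1/2}.
\end{equation}

At $t=\eta$ the right-hand sides of \eqref{reg} are bounded, so \eqref{impr} and \eqref{imprv} follow directly from Section 4 with $\lambda=1/\eta$, without assuming \eqref{boot}. As $\iota\le\ve/2$, these two estimates are \eqref{boot} with an additional factor $Ct^{\ve/2}$ on the right. Choose $T$ with $CT^{\ve/2}\le\frac12$. A continuity argument now proves the claim of Step 1.

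\medskip\noindent
{\bf Step 4. Existence.} Let $\eta\to0$. By \eqref{size} and \eqref{hoel}, along a subsequence $y$, $\nabla y$, $\bar V$ and $\nabla\bar V$ converge uniformly on every interval $[t_0,T]$, $t_0>0$. The functions $\dot y$, $\dot h$, $\nabla^2y$, and $w,\vt$ with two derivatives, converge weakly. So does $\pi$, because \eqref{reg} bounds $\nabla\pi$ and $\jump{\pi}$. Since $\eta\dot v$, $\eta\dot\theta$ and $\eta\partial_t\bar V$ tend to zero as distributions, the limits of $w,\vt,\bar V$ are those of $v,\theta,\dot h$. The weakly convergent quantities enter \eqref{reg} linearly. In view of \eqref{cons}, the limit solves \eqref{tr}, \eqref{lc}. It satisfies \eqref{size} and \eqref{hoel} on $(0,T]$ with $\bar V=\dot h$, and thus attains the initial data.

Properties (a) and (b) hold with $\beta=\frac13-$, because $\frac{11}{24}<\frac12$. The weight in (c) has norm $O(t^{1/5})$ in $L_{2q/(q-2)}(\Omega)$, so (c) follows from $\frac23-\frac15<\frac12$.

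On $[t_0,T]$ we have $y\in W^1_\infty(L_q)\cap L_\infty(W^2_q)$ and $\dot h\in C^{1/2}(L_\infty)\cap L_\infty(W^2_q)$. Elliptic regularity for the Gibbs--Thomson law gives $h\in L_\infty(W_q^{4-1/q})$. So we have an $L_p$-solution there. The solution stays in $\cU$, hence satisfies \eqref{S} by Lemma \ref{jac}. This proves existence and (ii).

\medskip\noindent
{\bf Step 5. Uniqueness: the norms.} From now on the indices $1,2$ label solutions. Let $y_2$ be the solution just constructed and $y_1$ any strong solution with the same data. We may assume that (b) holds for both with the same $\beta$. Put
$$Y=y_1-y_2,\quad U=v_1-v_2,\quad\Theta=\theta_1-\theta_2,\quad\rho=h_1-h_2,\quad X=\xi_1-\xi_2.$$
It suffices to show that $Y=0$ on $[0,T]$ after decreasing $T$. Indeed, (a)--(c), \eqref{size} and \eqref{hoel} remain true if the time origin is moved to a later time, so the argument can be repeated at the last time up to which the solutions agree. By (a) and (b), $(\theta_1,h_1)$ stays in $\cU$ for small $T$. We write $o(1)$ for quantities tending to zero with $T$, and $\|\cdot\|$ for the $L_2$-norm in space and time.

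Let $\EE=\{Z\in H^1(0,T;L_2(\Omega))\cap L_2(0,T;H^2(\Omega\setminus\Sigma)):Z(0)=0\}$, and for functions on $(0,T)\times\Sigma$ let
$$\|G\|_\FF^2=\|t^{-1/4}G\|^2+\int_0^T\!\!\int_0^t\frac{\|G(t)-G(s)\|_2^2}{(t-s)^{3/2}}\,ds\,dt+\|G\|^2_{L_2(H^{1/2})}.$$
With constants independent of $T$, and for $0\le s\le2$,
\begin{gather}
\|Z/t\|\le2\|\dot Z\|,\qquad\|t^{s/2-1}Z\|_{L_2(H^s)}\le C\|Z\|_\EE,\label{hardy}\\
\|\nabla Z\|_\FF+\|t^{-1/2}Z\|_\FF\le C\|Z\|_\EE,\qquad|\langle G,\dot Z\rangle|\le C\|G\|_\FF\|Z\|_\EE.\label{trace}
\end{gather}
Here \eqref{hardy} is Hardy's inequality, which holds for each $x$ separately, combined with interpolation. The functions $\nabla Z$ and $t^{-1/2}Z$, extended by zero to $t<0$, belong to $H^{1/2}(L_2)\cap L_2(H^1)$, and the parabolic trace theorem gives the first part of \eqref{trace}. The bracket extends $\int_0^T\!\int_\Sigma G\dot Z$ by the duality of $H^{1/4}(0,T)$ and $H^{-1/4}(0,T)$; recall that $Z|_\Sigma\in H^{3/4}(0,T;L_2(\Sigma))$.

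Let $\cM^\alpha$ be the class of functions $\mathsf m$ on $(0,T]\times\Sigma$ with $|\mathsf m|\le Ct^{-\alpha}$ and
$$|\mathsf m(t,x)-\mathsf m(s,x')|\le Ct^{-\alpha}\Big(\frac{t-s+|x-x'|^2}{t}\Big)^{3/10},\qquad t/2\le s\le t.$$
Functions in $\cM^0$ multiply $\FF$ boundedly. Indeed, as $\frac3{10}>\frac14$, the increments of $\mathsf m$ contribute at most $C\|t^{-1/4}G\|$ to the temporal and spatial Slobodeckij seminorms of $\mathsf mG$. By (b), $y_i-y_0\in\cM^{-\beta}$. By \eqref{size} and \eqref{hoel}, $\dot h_2$ and the traces of $\nabla y_2$ lie in $\cM^{1/4+}$. Since $\beta>\frac15$ and $\frac14+\frac15<\frac12$, \eqref{trace} implies
\begin{equation}\label{mult}
\|\mathsf m_1\nabla Y+\mathsf m_2Y\|_\FF\le o(1)\|t^{1/5}Y\|_\EE\qquad\text{for }\mathsf m_1\in\cM^{-\beta},\ \mathsf m_2\in\cM^{1/4+}.
\end{equation}

The term $\dot\xi\,\nabla y$ in \eqref{str} is not of lower order in this setting. We compensate for it by a weight concentrated at the interface. Let $\mathsf d\in C^\infty(\bar\Omega)$ equal $d_\Sigma$ near $\Sigma$, vanish only on $\Sigma$, and be constant near $\partial\Omega$. For a small $\varkappa>0$ put
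$$\zeta=(1+\varkappa^2\mathsf d^2/t)^{-1/5},\qquad Z=\zeta\Theta.$$
On $\Sigma$ we have $\zeta=1$ and $\nabla\zeta=0$. With $C$ independent of $\varkappa$,
\begin{equation}\label{zeta}
0\le\dot\zeta\le\frac{\zeta}{5t},\qquad t^{1/2}|\nabla\zeta|+t|\nabla^2\zeta|\le C\varkappa\zeta.
\end{equation}
The integral of $\zeta^2$ over $\Omega$, or over a normal segment to $\Sigma$, is at most $C_\varkappa t^{2/5}$. Define
$$N=\|Z\|_\EE+\|t^{1/5}U\|_\EE+\|\dot\rho\|_{L_2(H^1)}+\|t^{1/5}\rho\|_{L_2(H^3)}.$$
This is finite by (a)--(c): the terms in which a derivative falls on a weight are $O(\zeta t^{\beta-1})$, and $\beta>\frac3{10}$. Multiplication by $t^{1/5}/\zeta=(t+\varkappa^2\mathsf d^2)^{1/5}$ is bounded on $\EE$ by \eqref{hardy}, so $\|t^{1/5}Y\|_\EE\le CN$. We shall prove $N\le o(1)N$. Below, $o(1)$ may depend on $\varkappa$, but $C$ does not.

\medskip\noindent
{\bf Step 6. Uniqueness: temperature and interface.} Coefficients with index $0$ are evaluated at $y_0$. Subtracting the equations gives
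$$k_0\dot\Theta-\dv(a_0\nabla\Theta)=F,\qquad\cB_0\Theta=\ell_1\dot\rho+G,$$
where
$$G=(\ell_1-\ell_2)\dot h_2+g_\theta(y_1)-g_\theta(y_2)-(\cB_1-\cB_0)\Theta-(\cB_1-\cB_2)\theta_2.$$
The boundary coefficients are $C^2$, so $G$ has the form \eqref{mult} and $\|G\|_\FF\le o(1)N$. From \eqref{str}, (b) and \eqref{size} we get
\begin{equation}\label{F}
|F|\le C\big(t^\beta(|\dot Y|+|\nabla^2Y|)+t^{-1/4-}|\nabla Y|+\mathsf w|Y|+t^{\beta-1/2}|\dot X|\big),
\end{equation}
with a function $\mathsf w$ satisfying $\|\mathsf w(t)\|_q\le Ct^{-2/3-}$. The first three terms have norm $o(1)N$. This follows from \eqref{hardy}, the embedding $H^\iota\subset L_{2q/(q-2)}$, and the inequalities $\beta>\frac15$, $\frac14+\frac15<\frac12$ and $\frac23+\frac15<1$. For the last term, integration along normals gives $\|\zeta t^{\beta-1/2}\dot X\|\le C_\varkappa T^{\beta-3/10}\|\dot\rho\|$. Thus, by \eqref{zeta} and \eqref{hardy},
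\begin{equation}\label{Z}
\begin{gathered}
k_0\dot Z-\dv(a_0\nabla Z)=k_0(\dot\zeta/\zeta)Z+\tilde F,\qquad\cB_0Z=\ell_1\dot\rho+G,\\
\|\tilde F\|\le C\varkappa\|Z\|_\EE+o(1)N.
\end{gathered}
\end{equation}
In particular $\ell_1\dot\rho\in\FF$ and $\|\ell_1\dot\rho\|\le T^{1/4}\|\ell_1\dot\rho\|_\FF\le o(1)N$.

Multiply \eqref{Z} by $\dot Z$. Green's formula holds for the Steklov averages of $Z$, and by \eqref{trace} it passes to the limit. By Hardy's inequality the term with $\dot\zeta$ contributes at most $\frac25\|\sqrt{k_0}\dot Z\|^2$. Dropping the nonnegative term at time $T$, we obtain
\begin{equation}\label{en}
\tfrac35\|\sqrt{k_0}\dot Z\|^2+\langle\ell_1\dot\rho,\dot Z\rangle\le C\varkappa\|Z\|_\EE^2+o(1)N^2.
\end{equation}
We claim that
\begin{equation}\label{id}
\langle\ell_1\dot\rho,\dot Z\rangle=\int_0^T\big\langle J_1\dot\rho+(J_1-J_2)\dot h_2-(\ell_1-\ell_2)\dot\theta_2,\ \dot\rho\big\rangle\,dt.
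\end{equation}
Formally this is \eqref{dGT}, but $\dot\theta_1$ need not have a trace. We use a commutator argument in the spirit of \cite{CET}. Extend the solutions constantly to $t<0$, and let $\partial^r$ be the backward difference quotient with step $r$. On $(0,T)\times\Sigma$ we have $\|\partial^r\theta_i\|\le Cr^{-1/4}$; for $\theta_2$ this follows from \eqref{size}, and $\theta_1=\theta_2+Z$ there. Taylor's formula and the Gibbs--Thomson law give
$$\|\phi'(\theta_i)\partial^r\theta_i+\sigma\partial^rH(h_i)\|\le Cr^\beta\|\partial^r\theta_i\|\to0.$$
Since $(\det P)H(h)$ has divergence form, (a) implies $H(h_i)\in H^1(0,T;H^{-1}(\Sigma))$, with derivative $H'(h_i)\dot h_i$. Hence $\ell_i\partial^r\theta_i\to J_i\dot h_i$ in $L_2(H^{-1})$. Furthermore $|\partial^r\theta_2|\le Ct^{-2/3-}$ and $|\ell_1-\ell_2|\le C(|Z|+|\rho|)$, where
\begin{equation}\label{h34}
\|t^{-3/4}(|Z|+|\rho|)\|_{L_2((0,T)\times\Sigma)}\le CN
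\end{equation}
by \eqref{trace} and Hardy's inequality. So $(\ell_1-\ell_2)\partial^r\theta_2$ converges in $L_2$ by dominated convergence. Test the identity
$$\ell_1\partial^rZ=\ell_1\partial^r\theta_1-\ell_2\partial^r\theta_2-(\ell_1-\ell_2)\partial^r\theta_2$$
with $\dot\rho$ and let $r\to0$. This proves \eqref{id}.

By \eqref{h34} and $\frac23<\frac34$, we have $\|(\ell_1-\ell_2)\dot\theta_2\|\le o(1)N$. The divergence form of $J$ gives
$$\|(J_1-J_2)\dot h_2\|_{H^{-1}}\le C\big(t^{-11/24-}\|\rho\|_{1,2}+t^{-1/4-}\|\rho\|_{2,2}\big).$$
As $\|\rho\|_{2,2}\le C\|Y\|_{H^1(\Omega)}$, this is $o(1)N$ in $L_2(0,T)$ by \eqref{hardy}. Finally, the stability condition enters through \eqref{coer}:
$$\int_0^T\langle J_1\dot\rho,\dot\rho\rangle\,dt\ge c\|\dot\rho\|_{L_2(H^1)}^2-K_0\|\ell_1\dot\rho\|^2\ge c\|\dot\rho\|_{L_2(H^1)}^2-o(1)N^2.$$
So \eqref{en} becomes
$$\|\dot Z\|^2+\|\dot\rho\|^2_{L_2(H^1)}\le C\varkappa\|Z\|_\EE^2+o(1)N^2.$$
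By (b), $\ell_1$ is bounded in $C^{3/5}(\Sigma)$, hence $\|\ell_1\dot\rho\|_{1/2,2}\le C\|\dot\rho\|_{1,2}$. Estimate \eqref{known} with $r=2$ and fixed $\lambda$, applied to \eqref{Z} at each time, yields
$$\|Z\|_\EE\le C\big(\|\dot Z\|+\|\dot\rho\|_{L_2(H^1)}+\varkappa\|Z\|_\EE\big)+o(1)N.$$
Fixing $\varkappa$ small enough, we conclude that $\|Z\|_\EE+\|\dot\rho\|_{L_2(H^1)}\le o(1)N$. Next, \eqref{ell} and \eqref{size} give
$$\|\rho\|_{3,2}\le C\big(\|\nabla Y\|_{L_2(\Sigma)}+t^{-1/6-}\|Y\|_{H^1(\Omega)}\big),$$
so $\|t^{1/5}\rho\|_{L_2(H^3)}\le o(1)N$ by \eqref{hardy} and \eqref{trace}. In particular
\begin{equation}\label{X}
\|t^{1/5}(X,DX)\|_\EE\le o(1)N.
\end{equation}

\medskip\noindent
{\bf Step 7. Uniqueness: the velocity. Conclusion.} The pair $(U,\pi_1-\pi_2)$ solves the pull-back under $\Xi_{h_0}$ of the two-phase Stokes system with interface $\Gamma_0$ and viscosity $\mu(\theta_0)$. By \eqref{str}, its bulk force is bounded by the right-hand side of \eqref{F} plus $C(|D\dot X|+|\nabla^3X|)$. Its stress jump is the sum of terms as in \eqref{mult} and a term $\mathsf m\nabla^2X$ with $\mathsf m\in\cM^0$. The additional terms are controlled by \eqref{X}. Hence the push-forward $\tilde u$ of $t^{1/5}U$ solves that Stokes system with force $\tilde u/(5t)+\tilde f$ and stress jump $\tilde g$, where $\|\tilde f\|+\|\tilde g\|_\FF\le o(1)N$. The norms before and after push-forward are equivalent because $h_0\in W^3_q$.

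Testing with $\partial_t\tilde u$ as in \eqref{en} gives $\frac35\|\partial_t\tilde u\|^2\le o(1)N^2$. The Stokes version of \eqref{known} with $r=2$ then gives $\|t^{1/5}U\|_\EE\le o(1)N$. Altogether $N\le o(1)N$, so $N=0$ for small $T$. The pressure is determined by $y$, and (i) is proved.

The time $T$ and the bounds \eqref{size}, \eqref{hoel} are uniform for the data in (iii). Therefore the solutions belonging to a convergent sequence of such data are relatively compact in $C([0,T];\mathcal X)$. As in Step 4, every limit point is a strong solution for the limiting data. Uniqueness now implies (iii). \qed

\section{The Local Semiflow}
Let $\cSM$ be the set of all $(u,\theta,\Gamma)$ satisfying the hypotheses of Theorem \ref{main}. It contains the state manifold of \cite[Section 8]{PSSS}.

The solution does not depend on the reference surface. Indeed, if $\tilde\Sigma$ is a second one, then for small $t$ the map $\Xi_h^{-1}\circ\tilde\Xi_{\tilde h}$ is bounded in $C^2$ and has time derivative $O(t^{-1/4-})$. By the chain rule, the bounds in \eqref{size} for $\|\dot y\|_q$, $\|y\|_{2,q}$, $\|y\|_{1,\infty}$ and $\|\dot h\|_{1,\infty}$ carry over to the new variables, as does the continuity of $h$ in $C^2$. Together with \eqref{GN} they imply (a)--(c), and uniqueness applies.

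By Theorem \ref{main}(ii) we can restart the solution at any time. So each point of $\cSM$ gives rise to a unique solution in $\cSM$ on a maximal interval $[0,t_*)$, and \eqref{model} defines a local semiflow on $\cSM$, continuous in the sense of Theorem \ref{main}(iii).

The global existence criterion \cite[Theorem 8.2]{PSSS} assumes a positive lower bound for $|l(\theta)|$ on the interface, and bounds in the norms of the smaller state manifold. Both requirements can now be weakened. We say that $\Gamma$ satisfies the \emph{ball condition} with radius $r$ if each of its points is touched by a ball of radius $r$ in $\Omega_1$ and by one in $\Omega_2$.

\begin{theorem}
Let \eqref{const} hold, and let $(u,\theta,\Gamma)$ be a maximal solution in $\cSM$ with $t_*<\infty$. Suppose there are $M>0$ and times $t_j\uparrow t_*$ such that
\begin{itemize}
\item[(i)] $\|u(t_j)\|_{W^1_\infty(\Omega)}+\|\theta(t_j)\|_{W^1_\infty(\Omega)}\le M$;
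\item[(ii)] $\theta(t_j)\ge1/M$;
\item[(iii)] $\Gamma(t_j)$ satisfies the ball condition with radius $1/M$.
\end{itemize}
Then the sequence $(\theta(t_j),\Gamma(t_j))$ has limit points in $C(\bar\Omega)\times C^2$, and every limit point $(\theta_*,\Gamma_*)$ violates \eqref{S}. In particular, $l(\theta_*)$ vanishes on a subset of $\Gamma_*$ of positive measure. If $n=2$, this subset contains a half circle.
\end{theorem}

\begin{proof}
By (iii), the surfaces $\Gamma(t_j)$ stay away from $\partial\Omega$ and are locally graphs over balls of a fixed size, with bounded second derivatives. By (i), (ii) and the Gibbs--Thomson law, their curvatures are uniformly Lipschitz. Schauder estimates give compactness in $C^2$, and the temperatures are compact by the Arzel\`a--Ascoli theorem. Every limit point satisfies the Gibbs--Thomson law. If one of them satisfied \eqref{S}, Theorem \ref{main}(iii) would give a common existence time $T>0$ for the initial values $(u,\theta,\Gamma)(t_j)$ along a subsequence. For $t_j>t_*-T$ this extends the solution beyond $t_*$, a contradiction. The last two assertions follow from Proposition \ref{crit}.
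\end{proof}

\end{document}
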